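\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HS}{\mathcal{L}^{2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
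\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Necessary and Sufficient Conditions for the Diagonalization of Fermionic Quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and Metraud diagonalized fermionic quadratic Hamiltonians by means of the Brockett-Wegner flow, under a hypothesis that forces a spectral gap. We replace this hypothesis with necessary and sufficient conditions. An arbitrary fermionic quadratic Hamiltonian is $\rN$--diagonalizable iff it has an eigenvalue, iff its one-particle resolvent obeys an explicit Hilbert-Schmidt bound. The unitaries of the flow converge to a diagonalizing unitary iff the flowing pairing operator satisfies $\int_0^\infty t\Vert D_t\Vert_2^2\dd t<\infty$. For non-negative kinetic operators without gap, the one-particle flow always converges, and we give a sharp bound on the Shale-Stinespring norm of its limit. In particular, pairing operators of finite rank need no infrared condition. Finally, a quadratic Hamiltonian in the sense of Bach, Lieb and Solovej has Berezin's form iff its domain contains the vacuum, with no further assumption.
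\bigskip

\noindent\textbf{Keywords:} quadratic operators, Bogoliubov transformation, Brockett-Wegner flow, Shale-Stinespring condition, infrared problem.
\bigskip

\noindent\textbf{2020 AMS Subject Classification:} 81Q10, 47A55, 34G20
\end{abstract}

\tableofcontents

\section{Introduction}

Fermions in a pairing field, as in the BCS and generalized Hartree-Fock theories, are described by Hamiltonians of the form
\begin{equation}
\rH_0\doteq d\Gamma(\Upsilon_0)+\sum_{k,l}\Big(\{D_0\}_{k,l}\,a_k^*a_l^*+\overline{\{D_0\}_{k,l}}\,a_la_k\Big)+E_0\one\ . \label{H0}
\end{equation}
The kinetic operator $\Upsilon_0$ is self-adjoint on a separable Hilbert space $\fh$, the pairing operator $D_0$ is antisymmetric and Hilbert-Schmidt, and $E_0\in\R$. One calls $\rH_0$ \emph{$\rN$--diagonalizable} if $\rU\rH_0\rU^*$ commutes with the particle number operator $\rN$ for some unitary $\rU$ on the Fock space. In finite dimension this is always the case. The purpose of this paper is to determine when it is the case in infinite dimension.

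The classical results \cite{Berezin,KM} require $\Upsilon_0\geq\alpha\one$ with $\alpha>0$ and a condition on a commutator. Araki's diagonalization \cite{Araki} is very general, but does not decide whether the resulting Bogoliubov transformation can be implemented on the Fock space. The best result known to us is due to Bru and Metraud \cite{BM,BMflow} and is recalled in Theorem \ref{thm:BM}. It allows for negative eigenvalues of $\Upsilon_0$, but its hypotheses imply $\inf\ess(\Upsilon_0)>0$, and the gapless case is left open there. For bosons, the gap was removed by Bach and Bru \cite{BB}, and Nam, Napi\'orkowski and Solovej \cite{NNS} found sufficient conditions that become necessary when the one-particle operators commute.

Our first results are characterizations that assume neither a gap nor commutativity. Theorem \ref{thm:char} describes all $\rN$--diagonalizable quadratic Hamiltonians, and Theorem \ref{thm:dich} identifies the kinetic operators for which every $D_0$ is allowed. Theorem \ref{thm:flow} says exactly when the Brockett-Wegner flow used in \cite{BM} performs the diagonalization. The main difficulty there is that the path of Bogoliubov transformations may have infinite length. We overcome it by a pointwise domination of integral kernels.

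We then treat arbitrary $\Upsilon_0\geq0$ in Theorem \ref{thm:gapless}. In this case the flow diagonalizes $\rH_0$ whenever any unitary does, and the mean particle number of the resulting ground state is bounded by a non-commutative version of the BCS formula. It is enough, for instance, that $D_0$ be the sum of a finite-rank operator and of $\Upsilon_0^{1/2}G(\Upsilon_0^\top)^{1/2}$ with $G$ Hilbert-Schmidt, with no smallness assumption. One might hope that some weighted norm of $D_0$ gives a necessary and sufficient condition. This is false: Proposition \ref{prop:ex} gives $\Upsilon_0\geq 0$ and $D_0$ such that the pairing operator $\lambda D_0$, $\lambda\in\R$, leads to an $\rN$--diagonalizable Hamiltonian exactly for $\lambda\in\{-1,0,1\}$.

Several ingredients come from elsewhere. The well-posedness of the flow at finite times is taken from \cite{BM,BMflow}. For matrices, the relation of double bracket flows to Riccati equations \cite{HM} and to imaginary-time evolution (see \cite{Suzuki} and references therein) is known. Convergence results for bracket flows of Hilbert-Schmidt operators can be found in \cite{BB0,BR}. Averaging a bounded cocycle to produce a fixed point is a standard device. Our gapless estimate adapts a matrix inequality going back to Horn and Steinberg \cite{HSt}, see also \cite{WCKQ}. It is a Hilbert-Schmidt counterpart of the operator norm bounds of \cite{KMM,GKMV}, and it uses the same polar decomposition as \cite{GKMV}.

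In summary, the main results are: (a) Theorems \ref{thm:char}, \ref{thm:dich}, \ref{thm:flow} and \ref{thm:gapless}; (b) Theorem \ref{thm:BLS}. The paper has two corresponding parts:
\begin{itemize}
\item Section \ref{sec:diag} concerns (a). The statements come first, the technical work is done in Section \ref{sec:tech}, and Section \ref{sec:ex} collects examples.
\item Section \ref{sec:BLS} concerns (b), which removes the auxiliary hypotheses from the second main result of \cite{BM} and proves a conjecture made there.
\end{itemize}

\section{Diagonalization of Quadratic Hamiltonians}\label{sec:diag}

\subsection{Preliminary Definitions}

Let $\fh$ be a separable complex Hilbert space with a conjugation $\mathcal{C}:f\mapsto\bar f$, and put $X^\top\doteq\mathcal{C}X^*\mathcal{C}$. Scalar products are antilinear in the first argument. We write $\HS$ for the Hilbert-Schmidt class and $\Vert\cdot\Vert_2$ for its norm, with $\Vert X\Vert_2=\infty$ if $X\notin\HS$. The singular values of a compact operator are $s_1(X)\geq s_2(X)\geq\cdots$, and $\chi_B$ is the indicator function of a set $B$. Commutation with a self-adjoint operator means commutation with its spectral projections.

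Let $\mathcal{F}$ be the fermionic Fock space over $\fh$, with vacuum $\Psi$ and number operator $\rN\doteq d\Gamma(\one)$. On $\cH\doteq\fh\oplus\fh$, let $P_0$ be the orthogonal projection on $\fh\equiv\fh\oplus\{0\}$ and set
\[
J\doteq2P_0-\one\ ,\qquad \fA(f,g)\doteq(\bar g,\bar f)\ ,\qquad \Phi(f,g)\doteq a^*(f)+a(\bar g)\ .
\]
The fields $\Phi(\psi)$, $\psi\in\cH$, act irreducibly on $\mathcal{F}$ and satisfy $\Vert\Phi(\psi)\Vert_\op\leq\Vert\psi\Vert$. A \emph{Bogoliubov transformation} is a unitary $\cU$ on $\cH$ commuting with $\fA$. With $P^\perp\doteq\one-P$ and $\bv(\cU)\doteq P_0\cU P_0^\perp$, one has
\begin{equation}
\Vert\cU P_0\cU^*-P_0\Vert_2^2=\Vert[\cU,P_0]\Vert_2^2=2\Vert\bv(\cU)\Vert_2^2=2\Vert\bv(\cU^*)\Vert_2^2\ . \label{vP}
\end{equation}
A unitary $\rU$ on $\mathcal{F}$ \emph{implements} $\cU$ if $\rU\Phi(\psi)\rU^*=\Phi(\cU\psi)$ for all $\psi\in\cH$. A \emph{basis projection} is an orthogonal projection $P$ with $\fA P\fA=P^\perp$. We call it \emph{admissible} if $P-P_0\in\HS$. The following facts are classical \cite{SS,Araki,Araki70,Ruij,BLS}.
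\begin{itemize}
\item[(F1)] $\cU$ is implementable iff $\bv(\cU)\in\HS$ (the Shale-Stinespring condition).
\item[(F2)] Every basis projection equals $\cU^*P_0\cU$ for some Bogoliubov transformation $\cU$. If $P=\cU^*P_0\cU$ and $\rU$ implements $\cU$, then $\xi=\rU^*\Psi$ is, up to a phase, the only unit vector such that $\Vert\Phi(\psi)\xi\Vert=\Vert P\psi\Vert$ for all $\psi\in\cH$.
\item[(F3)] If $\rU$ implements $\cU$, then there are an orthonormal family $e_1,\dots,e_L,f_1,g_1,f_2,g_2,\dots$ and numbers $p_j\in(0,1)$ such that, up to a phase,
\[
\rU\Psi=a^*(e_1)\cdots a^*(e_L)\prod_j\Big(\sqrt{1-p_j}+\sqrt{p_j}\,a^*(f_j)a^*(g_j)\Big)\Psi\ .
\]
The non-zero eigenvalues of $\bv(\cU)\bv(\cU)^*$ are $1$, taken $L$ times, and the $p_j$, each taken twice. In particular, $\Vert\bv(\cU)\Vert_2^2$ is the mean particle number in $\rU\Psi$.
\end{itemize}

\subsection{Fermionic Quadratic Hamiltonians}\label{sec:quad}

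Following Bach, Lieb and Solovej \cite{BLS}, a self-adjoint operator $\rH$ on $\mathcal{F}$ is a \emph{quadratic Hamiltonian} if each $\e^{it\rH}$ implements a Bogoliubov transformation. By \cite[Lemma 3.6]{BM}, there is then an operator $h=h^*=-\fA h\fA$ on $\cH$, the \emph{one-particle operator} of $\rH$, such that
\[
\e^{it\rH}\Phi(\psi)\e^{-it\rH}=\Phi(\e^{ith}\psi)\ ,\qquad t\in\R,\ \psi\in\cH\ .
\]
(Our $h$ is twice that of \cite{BM}.) By irreducibility, $h$ determines $\rH$ up to an additive constant.

Throughout, $\Upsilon_0=\Upsilon_0^*$, $D_0=-D_0^\top\in\HS$ and $E_0\in\R$. In (\ref{H0}), $a_k\doteq a(\varphi_k)$ and $\{D_0\}_{k,l}\doteq\langle\varphi_k,D_0\varphi_l\rangle$ for a real orthonormal basis $\{\varphi_k\}$. Thus
\[
\rH_0=d\Gamma(\Upsilon_0)+\bD_0^*+\bD_0+E_0\one\ ,\qquad \bD_0^*\doteq\sum_{k,l}\{D_0\}_{k,l}\,a_k^*a_l^*\ .
\]
This operator is essentially self-adjoint on the algebraic Fock space over $\cD(\Upsilon_0)$, and its closure, again denoted by $\rH_0$, is a quadratic Hamiltonian \cite[Proposition 2.10, Lemma 3.1]{BM}. We say that it has \emph{Berezin's form}. Its one-particle operator is
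\begin{equation}
h_0=JA_0+V_0\ ,\qquad A_0\doteq\begin{pmatrix}\Upsilon_0&0\\0&\Upsilon_0^\top\end{pmatrix},\qquad V_0\doteq\begin{pmatrix}0&2D_0\\2D_0^*&0\end{pmatrix}. \label{h0}
\end{equation}
For $-z\notin\sigma(\Upsilon_0)$ we put
\[
\mathfrak{D}(z)\doteq\Upsilon_0+4D_0(\Upsilon_0^\top+z)^{-1}D_0^*\ .
\]

\subsection{Characterization of Diagonalizable Hamiltonians}

For comparison, we first state \cite[Theorem 2.4]{BM}. The quantities $\Upsilon_\infty$ and $E_\infty$ are the limits of the flow described in Section \ref{sec:flow}.

\begin{theorem}[Bru--Metraud]\label{thm:BM}\mbox{}\newline
Assume that, for some $\mu\in\R\setminus\{0\}$ and $\varepsilon>0$,
\begin{equation}
\Upsilon_0\geq-(\mu-\varepsilon)\one\qquad\text{and}\qquad\mathfrak{D}(\mu)\geq\mu\one\ . \label{condBM}
\end{equation}
Then $\rH_0$ is unitarily equivalent to $d\Gamma(\Upsilon_\infty)+E_\infty\one$, and $\Upsilon_\infty\geq|\mu|\one$.
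\end{theorem}

Condition (\ref{condBM}) implies $\inf\ess(\Upsilon_0)\geq|\mu|$. For $\mu<0$ this follows from the first inequality, and for $\mu>0$ from the second one and Weyl's theorem.

The exact criterion involves the same function $\mathfrak{D}$ at non-real arguments. For any one-particle operator $h$, let
\[
R(z)\doteq P_0(h-z)^{-1}P_0^\perp\ ,\qquad\operatorname{Im}z>0\ .
\]
If $h=h_0$, then eliminating $g$ from $(h_0-z)(f,g)=(0,w)$ gives
\[
R(z)=2\big(\mathfrak{D}(z)-z\big)^{-1}D_0(\Upsilon_0^\top+z)^{-1}\ .
\]
The first inverse exists because the imaginary part of $\mathfrak{D}(z)-z$ is at most $-\operatorname{Im}z$.

\begin{theorem}[Characterization of $\rN$--diagonalizability]\label{thm:char}\mbox{}\newline
For any quadratic Hamiltonian $\rH$, with one-particle operator $h$, the following are equivalent:
\begin{enumerate}
\item[\emph{(i)}] $\rH$ is $\rN$--diagonalizable.
\item[\emph{(ii)}] $\rH$ has an eigenvalue.
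\item[\emph{(iii)}] $\sup_{t\in\R}\Vert\bv(\e^{ith})\Vert_2<\infty$, that is, the mean particle number in $\e^{it\rH}\Psi$ is bounded.
\item[\emph{(iv)}] $\displaystyle\liminf_{\varepsilon\to0^+}\ \varepsilon\int_\R\Vert R(\lambda+i\varepsilon)\Vert_2^2\dd\lambda<\infty$.
\item[\emph{(v)}] $\rU\rH\rU^*=d\Gamma(\Lambda)+E\one$ for some $\Lambda=\Lambda^*$, $E\in\R$ and some $\rU$ implementing a Bogoliubov transformation.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (v) implies (i). If $\rU\rH\rU^*$ commutes with $\rN$, then it is reduced by $\ker\rN=\mathbb{C}\Psi$, so (i) implies (ii). If (iii) fails, then $\e^{it_n\rH}\to0$ weakly along some sequence by Lemma \ref{lem:number}, which excludes eigenvectors. The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are Proposition \ref{prop:average}.
\end{proof}

Call $\Upsilon_0$ \emph{resonant} if there are an infinite orthonormal sequence $f_1,g_1,f_2,g_2,\dots$ in $\cD(\Upsilon_0)$ and real numbers $\lambda_n$ such that
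\begin{equation}
\lim_{n\to\infty}\big(\Vert(\Upsilon_0-\lambda_n)f_n\Vert+\Vert(\Upsilon_0+\lambda_n)g_n\Vert\big)=0\ . \label{res}
\end{equation}
By Weyl's criterion, this holds if $\ess(\Upsilon_0)\cap\ess(-\Upsilon_0)\neq\emptyset$. For semibounded $\Upsilon_0$ the two conditions are equivalent, because the $\lambda_n$ are then bounded.

\begin{theorem}[Dichotomy for kinetic operators]\label{thm:dich}\mbox{}\newline
If $\Upsilon_0$ is not resonant, then $\rH_0$ is $\rN$--diagonalizable for every $D_0=-D_0^\top\in\HS$. If $\Upsilon_0$ is resonant, then $\rH_0$ has no eigenvalue for all $D_0$ in a dense $G_\delta$ subset of the antisymmetric Hilbert-Schmidt operators.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:char} together with Proposition \ref{prop:dich}.
\end{proof}

In particular, $\inf\ess(\Upsilon_0)>0$ is sufficient by itself, and no inequality relating $\Upsilon_0$ to $D_0$ is needed.

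\subsection{Convergence of the Brockett-Wegner Flow}\label{sec:flow}

The diagonal form in Theorem \ref{thm:BM} comes from the flow $\partial_t\rH_t=[\rH_t,[\rH_t,\rN]]$ of Brockett and Wegner \cite{Brockett,Wegner}. We rely on the following finite-time results, which are \cite[Theorems 2.11, 2.14, 2.19, Proposition 2.12]{BM}, see also \cite{BMflow}.

\begin{theorem}[The flow at finite times \cite{BM}]\label{thm:finite}\mbox{}\newline
Let $\Upsilon_0$ be bounded from below. The system
\[
\partial_t\Upsilon_t=16D_tD_t^*\ ,\qquad\partial_tD_t=-2(\Upsilon_tD_t+D_t\Upsilon_t^\top)\ ,\qquad t>0\ ,
\]
with initial data $(\Upsilon_0,D_0)$ has a unique solution such that $\Upsilon_t-\Upsilon_0$ and $D_t$ are continuous on $[0,\infty)$ in the trace and Hilbert-Schmidt norms, respectively. It satisfies $D_t=-D_t^\top$. Put $E_t\doteq E_0-8\int_0^t\Vert D_s\Vert_2^2\dd s$, and define $\rH_t,\bD_t,h_t,A_t,V_t$ from $(\Upsilon_t,D_t,E_t)$ as in Section \ref{sec:quad}. There is a strongly continuous family of unitaries $\rU_t$ with $\rU_0=\one$ and
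\[
\rH_t=\rU_t\rH_0\rU_t^*\ ,\qquad\partial_t\rU_t^*=-2\rU_t^*(\bD_t^*-\bD_t)\quad\text{on }\cD(\rN)\ .
\]
Each $\rU_t$ implements the Bogoliubov transformation $\cU_t$ given by $\partial_t\cU_t=2JV_t\cU_t$ and $\cU_0=\one$.
\end{theorem}

It follows that $h_t=\cU_th_0\cU_t^*$. Let $\rho$ be the spectral measure of $\rH_0$ in the vacuum $\Psi$, and set
\[
E_\infty\doteq\lim_{t\to\infty}E_t\in[-\infty,\infty)\ ,\qquad\cI\doteq\int_0^\infty t\Vert D_t\Vert_2^2\dd t\ ,\qquad\Upsilon_\infty\doteq\Upsilon_0+16\int_0^\infty D_tD_t^*\dd t\ ,
\]
the last definition being used when the integral converges in operator norm.

\begin{theorem}[Convergence of the Brockett-Wegner flow]\label{thm:flow}\mbox{}\newline
Let $\Upsilon_0$ be bounded from below. Then $E_\infty=\inf\supp\rho$, and the following are equivalent:
\begin{enumerate}
\item[\emph{(i)}] $\cI<\infty$.
\item[\emph{(ii)}] The support of $\rho$ is bounded from below and its minimum is an atom of $\rho$.
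\item[\emph{(iii)}] As $t\to\infty$, $\rU_t$ converges strongly to a unitary $\rU_\infty$.
\end{enumerate}
In this case $\rU_\infty$ implements a Bogoliubov transformation $\cU_\infty$, $\Vert\cU_t-\cU_\infty\Vert_2\to0$, and
\begin{equation}
\rU_\infty\rH_0\rU_\infty^*=d\Gamma(\Upsilon_\infty)+E_\infty\one\ ,\qquad\langle\Psi,\rU_\infty\Psi\rangle=\e^{-16\cI}\ . \label{diagform}
\end{equation}
\end{theorem}

\begin{proof}
This is the content of Propositions \ref{prop:imag} and \ref{prop:conv}.
\end{proof}

In \cite[Theorem 2.16]{BM}, convergence is derived from $\int_0^\infty\Vert D_t\Vert_2\dd t<\infty$, which holds under (\ref{condBM}). That condition is not necessary, see Example (b) in Section \ref{sec:ex1}.

\subsection{Non-Negative Kinetic Operators without Gap}

For $\Upsilon_0\geq0$, possibly with a kernel, define
\begin{equation}
G_\mu\doteq2(\Upsilon_0+\mu)^{-1/2}D_0(\Upsilon_0^\top+\mu)^{-1/2}\ ,\qquad
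\nu\doteq\sup_{\mu>0}\ \frac12\tr\Big(\one-(\one+G_\mu G_\mu^*)^{-1/2}\Big)\in[0,\infty]\ . \label{nu}
\end{equation}
We speak of the \emph{commuting case} when $\Upsilon_0D_0=D_0\Upsilon_0^\top$ on $\cD(\Upsilon_0^\top)$.

\begin{theorem}[Diagonalization without spectral gap]\label{thm:gapless}\mbox{}\newline
Let $\Upsilon_0\geq0$ and $D_0=-D_0^\top\in\HS$.
\begin{enumerate}
\item[\emph{(i)}] One has $\Vert D_t\Vert_\op\leq1/(2t)$, so $\Upsilon_\infty$ exists. Moreover, $\cU_t$ converges strongly to a Bogoliubov transformation $\cU_\infty$ with $\cU_\infty h_0\cU_\infty^*=\Upsilon_\infty\oplus(-\Upsilon_\infty^\top)$.
\item[\emph{(ii)}] $\rH_0$ is $\rN$--diagonalizable iff $\cU_\infty$ is implementable, iff $\rH_0$ has a ground state, iff $\cI<\infty$. In this case (\ref{diagform}) holds.
\item[\emph{(iii)}] $\Vert\bv(\cU_\infty)\Vert_2^2\leq\nu$, with equality in the commuting case. Hence $\nu<\infty$ is sufficient for $\rN$--diagonalizability, and it is necessary in the commuting case.
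\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (i) and (ii) are Propositions \ref{prop:onep} and \ref{prop:ground}. Assertion (iii) follows from Propositions \ref{prop:angle} and \ref{prop:onep} and Equation (\ref{vP}).
\end{proof}

\begin{corollary}[An explicit infrared condition]\label{cor:IR}\mbox{}\newline
Let $\Upsilon_0\geq0$. Assume that $D_0=F+\Upsilon_0^{1/2}G(\Upsilon_0^\top)^{1/2}$ in the sense of forms, with $F$ bounded of finite rank $r$ and $G\in\HS$. Then (\ref{diagform}) holds, and the mean particle number in the ground state $\rU_\infty^*\Psi$ is at most $r/2+\Vert G\Vert_2^2$.
\end{corollary}

\begin{proof}
Up to an operator of rank $r$, $G_\mu$ equals $2C_\mu GC_\mu^\top$ with the contraction $C_\mu\doteq\Upsilon_0^{1/2}(\Upsilon_0+\mu)^{-1/2}$. Hence $s_{j+r}(G_\mu)\leq2s_j(G)$. Since $1-(1+s^2)^{-1/2}\leq\min\{1,s^2/2\}$, we get $\nu\leq r/2+\Vert G\Vert_2^2$.
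\end{proof}

\begin{remark}\label{rem:trace}\mbox{}\newline
It is suggested in \cite[Section 2.3]{BM} that $\Upsilon_\infty-\Upsilon_0$ should be trace class if $\Upsilon_0\geq0$ and $D_0=\Upsilon_0^{1/2}M$ with $M\in\HS$. This is true. If $M=\sum_jm_j|u_j\rangle\langle w_j|$ is a singular value decomposition, then $\bD_0^*=\sum_jm_ja^*(\Upsilon_0^{1/2}u_j)a^*(\bar w_j)$, and the Cauchy-Schwarz inequality gives $|\langle\xi,\bD_0^*\xi\rangle|\leq\Vert M\Vert_2\Vert d\Gamma(\Upsilon_0)^{1/2}\xi\Vert\Vert\xi\Vert$ on the core of $\rH_0$. Thus $\rH_0\geq(E_0-\Vert M\Vert_2^2)\one$ and, by Theorem \ref{thm:flow},
\[
\tr(\Upsilon_\infty-\Upsilon_0)=2(E_0-E_\infty)\leq2\Vert M\Vert_2^2\ .
\]
This hypothesis does not make $\rH_0$ diagonalizable, see Example (a) in Section \ref{sec:ex1}.
\end{remark}

\subsection{Technical Results}\label{sec:tech}

\subsubsection{Pair Creation and Invariant Basis Projections}

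We start by showing that an implementer which creates many particles is weakly small.

\begin{lemma}[Particle number of transformed vacua]\label{lem:number}\mbox{}\newline
If $\rU$ implements $\cU$ and $\bv=\bv(\cU)$, then
\begin{equation}
|\langle\Psi,\rU\Psi\rangle|^2=\det(\one-\bv\bv^*)^{1/2}\leq\e^{-\Vert\bv\Vert_2^2/2}\ . \label{overlap}
\end{equation}
If $\rU_n$ implements $\cU_n$ and $\Vert\bv(\cU_n)\Vert_2\to\infty$, then $\rU_n\to0$ weakly.
\end{lemma}

\begin{proof}
By (F3), for $s\in[0,1]$ and with $0^0\doteq1$,
\[
\langle\rU\Psi,s^{\rN}\rU\Psi\rangle=s^L\prod_j\big(1-(1-s^2)p_j\big)=\det\big(\one-(1-s^2)\bv\bv^*\big)^{1/2}\leq\e^{-(1-s^2)\Vert\bv\Vert_2^2/2}\ .
\]
The case $s=0$ is (\ref{overlap}). The case $s=1/2$ shows that $\chi_{[0,m]}(\rN)\rU_n\Psi\to0$ for each $m$. Let $\xi=\Phi(\psi_1)\cdots\Phi(\psi_k)\Psi$ with unit vectors $\psi_j$, and let $\eta$ have at most $l$ particles. Then
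\[
|\langle\eta,\rU_n\xi\rangle|=|\langle\Phi(\cU_n\psi_k)^*\cdots\Phi(\cU_n\psi_1)^*\eta,\rU_n\Psi\rangle|\leq\Vert\eta\Vert\,\Vert\chi_{[0,k+l]}(\rN)\rU_n\Psi\Vert\to0\ .
\]
Such vectors $\xi$ and $\eta$ form total sets.
\end{proof}

The next lemma turns an invariant covariance into an invariant basis projection. Its first step is an elementary instance of the stability of the mod $2$ index \cite{AS}.

\begin{lemma}[From covariances to basis projections]\label{lem:round}\mbox{}\newline
Let $h=h^*=-\fA h\fA$. Assume that $0\leq Q\leq\one$ commutes with $h$, $\fA Q\fA=\one-Q$ and $Q-P_0\in\HS$. Then some admissible basis projection commutes with $h$.
\end{lemma}

\begin{proof}
Since $\ess(Q)\subseteq\{0,1\}$, $Q$ has an orthonormal eigenbasis and $\cK\doteq\ker(Q-1/2)$ has finite dimension.

\step{1} We show that $\dim\cK$ is even. Choose $\delta\in(0,1/4)$ such that $Q$ has no spectrum other than $1/2$ within distance $2\delta$ of $1/2$. Let $\pi_n$ be the projection on the span of the $\varphi_k$ with $k\leq n$, and put
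\[
\Pi_n\doteq\pi_n\oplus\pi_n\ ,\qquad Q_n\doteq P_0+\Pi_n(Q-P_0)\Pi_n\ .
\]
Then $\fA Q_n\fA=\one-Q_n$ and $Q_n\to Q$ in norm. For large $n$, the spectral subspace of $Q_n$ for $(1/2-\delta,1/2+\delta)$ therefore has dimension $\dim\cK$. It lies in the even-dimensional reducing subspace $\Ran\Pi_n$, on which the remaining eigenvalues of $Q_n$ are paired by $q\mapsto1-q$. The claim follows.

\step{2} The space $\cK$ is invariant under $h$ and $\fA$, and $\fA$ exchanges the positive and negative spectral subspaces of $h|_\cK$. Hence $\cK\cap\ker h$ has even dimension, and it has an orthonormal basis $\psi_1,\dots,\psi_{2m}$ with $\fA\psi_j=\psi_j$. Let $P'$ project on the span of the positive spectral subspace of $h|_\cK$ and of the vectors $\psi_{2j-1}+i\psi_{2j}$. Then $P\doteq\chi_{(1/2,1]}(Q)+P'$ is a basis projection commuting with $h$ and $Q$. If $\psi$ is a normalized joint eigenvector of $P$ and $Q$ with $Q\psi=q\psi$, then
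\[
\Vert(P-Q)\psi\Vert=\min\{q,1-q\}\leq\Vert(P_0-q)\psi\Vert=\Vert(P_0-Q)\psi\Vert\ .
\]
Thus $\Vert P-Q\Vert_2\leq\Vert P_0-Q\Vert_2$, and $P$ is admissible.
\end{proof}

\begin{proposition}[Diagonalization by time averaging]\label{prop:average}\mbox{}\newline
In Theorem \ref{thm:char}, (iii) implies (iv), and (iv) implies (v).
\end{proposition}

\begin{proof}
We have $(h-z)^{-1}=i\int_0^\infty\e^{itz}\e^{-ith}\dd t$ for $\operatorname{Im}z>0$. Applying Plancherel's theorem to each vector of an orthonormal basis and using (\ref{vP}), we get
\[
n_\varepsilon\doteq\frac{\varepsilon}{\pi}\int_\R\Vert R(\lambda+i\varepsilon)\Vert_2^2\dd\lambda=2\varepsilon\int_0^\infty\e^{-2\varepsilon t}\Vert\bv(\e^{ith})\Vert_2^2\dd t\ .
\]
So (iii) implies (iv). Assume (iv) and consider the strong integrals
\[
Q_\varepsilon\doteq2\varepsilon\int_0^\infty\e^{-2\varepsilon t}\,\e^{ith}P_0\e^{-ith}\dd t\ .
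\]
They satisfy $0\leq Q_\varepsilon\leq\one$, $\fA Q_\varepsilon\fA=\one-Q_\varepsilon$ and $\Vert\e^{ish}Q_\varepsilon\e^{-ish}-Q_\varepsilon\Vert_\op\leq4\varepsilon|s|$. By Jensen's inequality and (\ref{vP}), $\Vert Q_\varepsilon-P_0\Vert_2^2\leq2n_\varepsilon$. Along some sequence $\varepsilon\to0$, $Q_\varepsilon-P_0$ thus converges weakly in $\HS$ to an operator $Q-P_0$, and $Q$ satisfies the hypotheses of Lemma \ref{lem:round}.

Write the resulting projection as $P=\cU^*P_0\cU$. By (\ref{vP}) and (F1), $\cU$ has an implementer $\rU$. The operator $\cU h\cU^*$ is reduced by $P_0$ and changes sign under conjugation by $\fA$. It therefore equals $\Lambda\oplus(-\Lambda^\top)$ for some $\Lambda=\Lambda^*$. Since $\rU\rH\rU^*$ and $d\Gamma(\Lambda)$ have the same one-particle operator, they differ by a constant.
\end{proof}

Below we use the following theorem of Birman and Solomyak \cite{BS}: if $X,Y$ are self-adjoint, $X-Y\in\HS$ and $f$ is Lipschitz on $\R$, then $f(X)-f(Y)\in\HS$.

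\begin{proposition}[Resonances and pair creation]\label{prop:dich}\mbox{}\newline
Fix $\Upsilon_0$. The set of $D_0=-D_0^\top\in\HS$ for which $\sup_t\Vert\bv(\e^{ith_0})\Vert_2=\infty$ is empty if $\Upsilon_0$ is not resonant, and it is a dense $G_\delta$ set otherwise.
\end{proposition}

\begin{proof}
Write $\sigma\doteq\sigma(\Upsilon_0)$.

\step{1} Let $\Upsilon_0$ be non-resonant. For some $r>0$, the set $\sigma\setminus(-r,r)$ is empty or has positive distance from $-\sigma$. Otherwise there would be $\lambda_n,\lambda_n'\in\sigma$ with $|\lambda_n|\to\infty$ and $\lambda_n+\lambda_n'\to0$. Along a subsequence, unit vectors in the spectral subspaces of disjoint shrinking intervals around these points would then satisfy (\ref{res}).

Since also $\ess(\Upsilon_0)\cap\ess(-\Upsilon_0)=\emptyset$, the set $\Sigma\doteq\ess(\Upsilon_0)\cup(\sigma\setminus(-r,r))$ has positive distance from $-\Sigma$. Choose a bounded Lipschitz function $f$ equal to $1$ near $\Sigma$ and to $0$ near $-\Sigma$. Then $f(JA_0)-P_0$ has finite rank and $f(h_0)-f(JA_0)\in\HS$. Consequently,
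\[
\sup_t\Vert[\e^{ith_0},P_0]\Vert_2\leq2\Vert P_0-f(h_0)\Vert_2<\infty\ .
\]

\step{2} Assume (\ref{res}). The set $\mathcal{S}_m$ of all $D_0$ with $\sup_t\Vert\bv(\e^{ith_0})\Vert_2^2\leq m$ is closed, because $\e^{ith_0}$ is norm continuous in $D_0$ and $\Vert\cdot\Vert_2$ is lower semicontinuous. By Baire's theorem, it suffices to show that $\mathcal{S}_m$ has empty interior for each $m\in\mathbb{N}$. Fix $D_0$ and $b>0$, and let $h^{(n)}$ be the operator (\ref{h0}) with pairing operator
\[
D^{(n)}\doteq D_0+\frac b2\sum_{j=n}^{n+m}\big(|f_j\rangle\langle\bar g_j|-|g_j\rangle\langle\bar f_j|\big)\ ,\qquad\Vert D^{(n)}-D_0\Vert_2^2=\frac{(m+1)b^2}{2}\ .
\]
As $D_0$ is compact, the vectors $\psi_j^\pm\doteq(f_j,\pm\bar g_j)$ satisfy $(h^{(n)}-\lambda_j\mp b)\psi_j^\pm\to0$ as $n\to\infty$, uniformly in $n\leq j\leq n+m$. At the time $t=\pi/(2b)$ this gives
\[
\e^{ith^{(n)}}(0,\bar g_j)=i\e^{it\lambda_j}(f_j,0)+o(1)\ .
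\]
Hence $\Vert\bv(\e^{ith^{(n)}})\Vert_2^2\geq m+1-o(1)$, and $D^{(n)}\notin\mathcal{S}_m$ for large $n$. Since $b$ is arbitrarily small, $D_0$ is not an interior point of $\mathcal{S}_m$.
\end{proof}

\subsubsection{Asymptotics of the Brockett-Wegner Flow}

Here $\Upsilon_0$ is bounded from below. We write
\[
\Psi_t\doteq\rU_t^*\Psi\ ,\qquad P_t\doteq\cU_t^*P_0\cU_t\ ,
\]
and a dot denotes the time derivative. The first observation is that $\Psi_t$ evolves in imaginary time.

\begin{proposition}[The flow on the vacuum]\label{prop:imag}\mbox{}\newline
One has $E_\infty=\inf\supp\rho$. In Theorem \ref{thm:flow}, (i) and (ii) are equivalent and follow from (iii). If they hold, then $\rho(\{E_\infty\})=\e^{-32\cI}$ and
\[
\lim_{t\to\infty}\Psi_t=\Psi_\infty\doteq\e^{16\cI}\chi_{\{E_\infty\}}(\rH_0)\Psi\ .
\]
\end{proposition}

\begin{proof}
We have $\bD_t\Psi=0$ and $\bD_t^*\Psi=(\rH_t-E_t)\Psi$. By Theorem \ref{thm:finite}, $\Psi_t\in\cD(\rH_0)$ and $\dot\Psi_t=-2(\rH_0-E_t)\Psi_t$. Apply $\chi_{[-n,n]}(\rH_0)$, solve the resulting equation with bounded generator, and let $n\to\infty$. This shows that $\Psi\in\cD(\e^{-2t\rH_0})$ and, since $\Vert\Psi_t\Vert=1$,
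\begin{equation}
\Psi_t=\e^{2\int_0^tE_s\dd s}\,\e^{-2t\rH_0}\Psi\ ,\qquad\int_\R\e^{-4t\lambda}\dd\rho(\lambda)=\e^{-4\int_0^tE_s\dd s}\ . \label{imag}
\end{equation}
Raising the second identity to the power $1/(4t)$ and letting $t\to\infty$ gives $E_\infty=\inf\supp\rho$. If $E_\infty=-\infty$, both (i) and (ii) fail. Otherwise $\int_0^\infty(E_s-E_\infty)\dd s=8\cI$ by Tonelli's theorem, and (\ref{imag}) yields
\[
\rho(\{E_\infty\})=\lim_{t\to\infty}\int_\R\e^{-4t(\lambda-E_\infty)}\dd\rho(\lambda)=\e^{-32\cI}\ .
\]
So (i) and (ii) are equivalent, and the limit of $\Psi_t$ is read off from (\ref{imag}).

Finally, assume (iii). Then $\Psi_t$ converges to the unit vector $\xi\doteq\rU_\infty^*\Psi$. For every real $\lambda>E_\infty$,
\[
\Vert\chi_{(\lambda,\infty)}(\rH_0)\Psi_t\Vert\leq\e^{2\int_0^t(E_s-\lambda)\dd s}\to0\ .
\]
Hence $E_\infty>-\infty$ and $\chi_{(-\infty,E_\infty]}(\rH_0)\xi=\xi$. In particular, $\chi_{(-\infty,E_\infty]}(\rH_0)\Psi_t\neq0$ for large $t$, which implies (ii).
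\end{proof}

The vector $\Psi_t$ determines $P_t$, but not $\cU_t$. To control the latter, we write $\Ran P_t$ as a graph over an invariant subspace.

\begin{lemma}[Linearization of the flow]\label{lem:lin}\mbox{}\newline
Let $P$ be an orthogonal projection commuting with $h_0$, and let $h_+$, $h_-$ be the restrictions of $h_0$ to $\cH_+\doteq\Ran P$ and $\cH_-\doteq\Ran P^\perp$. Assume that $\delta_t\doteq\Vert P_t-P\Vert_\op<1$ for $t\geq t_0$, and put
\[
X_t\doteq P\cU_t^*|_\fh:\fh\to\cH_+\ ,\qquad Y_t\doteq P^\perp\cU_t^*|_\fh:\fh\to\cH_-\ .
\]
For $t\geq t_0$, $X_t$ is invertible, and $K_t\doteq Y_tX_t^{-1}$ satisfies $\Vert K_t\Vert\leq(1-\delta_t^2)^{-1/2}\Vert P_t-P\Vert$ in both the operator and Hilbert-Schmidt norms. The derivative $\dot K_t$ is continuous in $\HS$ and, with $\chi_\pm\doteq\chi_{[-n,n]}(h_\pm)$ for any $n$,
\begin{align}
\chi_-K_t\chi_+&=\big(\e^{2(t-t_0)h_-}\chi_-\big)K_{t_0}\big(\e^{-2(t-t_0)h_+}\chi_+\big)\ , \label{K}\\
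\dot X_t&=-(\one+K_t^*K_t)^{-1}K_t^*\dot K_tX_t\ . \label{X}
\end{align}
\end{lemma}

\begin{proof}
Both $X_t^*X_t$ and $X_tX_t^*$ are bounded from below by $1-\delta_t^2$, and $Y_t=P^\perp(P_t-P)\cU_t^*|_\fh$. This gives the invertibility and the bounds. The regularity of $K_t$ follows from $\dot\cU_t^*=2\cU_t^*V_tJ$. The same identity shows that
\[
X_t^*\dot X_t+Y_t^*\dot Y_t=2P_0V_t|_\fh=0\ .
\]
Inserting $Y_t=K_tX_t$ gives (\ref{X}).

For $f\in\cD(\Upsilon_0)$ we have $V_tf=h_tf-\Upsilon_tf$, while $\cU_t^*h_t=h_0\cU_t^*$. Hence, on $\cD(\Upsilon_0)$,
\[
\dot X_t=2(h_+X_t-X_t\Upsilon_t)\ ,\qquad\dot Y_t=2(h_-Y_t-Y_t\Upsilon_t)\ .
\]
The first identity says that $X_t(\Upsilon_t+X_t^{-1}\dot X_t/2)X_t^{-1}\subseteq h_+$. Both sides have $ir$ in their resolvent set for large $r>0$, so they are equal and $X_t^{-1}\cD(h_+)=\cD(\Upsilon_0)$. Therefore, on $\cD(h_+)$,
\[
\dot K_t=(\dot Y_t-K_t\dot X_t)X_t^{-1}=2(h_-K_t-K_th_+)\ .
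\]
So $\chi_-K_t\chi_+$ solves a linear equation with bounded coefficients, whose solution is (\ref{K}).
\end{proof}

\begin{proposition}[Convergence of the unitaries]\label{prop:conv}\mbox{}\newline
If $\cI<\infty$, then $\Vert\cU_t-\cU_\infty\Vert_2\to0$ for a Bogoliubov transformation $\cU_\infty$, $\rU_t$ converges strongly to an implementer $\rU_\infty$ of $\cU_\infty$, and (\ref{diagform}) holds.
\end{proposition}

\begin{proof}
We prove in turn the convergence of $P_t$, $\cU_t$ and $\rU_t$.

\step{1} By (\ref{vP}) and (\ref{overlap}) applied to $\rU_s\rU_t^*$,
\[
|\langle\Psi_s,\Psi_t\rangle|^2\leq\e^{-\Vert P_s-P_t\Vert_2^2/4}\ .
\]
Since $\Psi_t\to\Psi_\infty$, there is an admissible basis projection $P$ with $\Vert P_t-P\Vert_2\to0$. Taking limits in (F2) gives $\Vert\Phi(\psi)\Psi_\infty\Vert=\Vert P\psi\Vert$. As $\Psi_\infty$ is an eigenvector of $\rH_0$, it follows that $\Vert P\e^{ith_0}\psi\Vert=\Vert P\psi\Vert$ for all $t$ and $\psi$. So $P$ commutes with $h_0$. Lemma \ref{lem:lin} applies for large $t_0$, and $\Vert K_t\Vert_2\to0$.

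\step{2} Realize $\cH_\pm$ as $L^2$--spaces over $\sigma$--finite measure spaces on which $h_\pm$ are multiplications by real functions $\lambda_\pm$. By (\ref{K}), the integral kernels of $K_t$ and $\dot K_t$ are
\[
K_t(x,y)=\e^{-2(t-t_0)\omega(x,y)}K_{t_0}(x,y)\ ,\qquad\dot K_t(x,y)=-2\omega(x,y)K_t(x,y)\ ,
\]
with $\omega(x,y)\doteq\lambda_+(y)-\lambda_-(x)$. Since $\Vert K_t\Vert_2\to0$, we have $\omega>0$ almost everywhere on the set where $K_{t_0}(x,y)\neq0$.

For a Hilbert-Schmidt operator $B$ between these spaces, let $B^\sharp$ be the operator with kernel $|B(x,y)|$, and let $\preceq$ denote the almost everywhere order of kernels. The map $B\mapsto B^\sharp$ is continuous in $\HS$, preserves the Hilbert-Schmidt norm, and satisfies $(BC)^\sharp\preceq B^\sharp C^\sharp$. Fix $s\geq t_0$ with $\kappa\doteq\Vert K_s\Vert_2^2<1/2$ and put $k\doteq K_s^\sharp$. The positivity of $\omega$ gives, for $t\geq s$,
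\[
K_t^\sharp\preceq k\ ,\qquad\int_s^t(\dot K_\tau)^\sharp\dd\tau=K_s^\sharp-K_t^\sharp\preceq k\ .
\]
Expand the generator $L_\tau\doteq-(\one+K_\tau^*K_\tau)^{-1}K_\tau^*\dot K_\tau$ of (\ref{X}) in a Neumann series. We obtain
\[
\int_s^tL_\tau^\sharp\dd\tau\preceq\sum_{n\geq0}(k^*k)^nk^*\int_s^t(\dot K_\tau)^\sharp\dd\tau\preceq M\doteq\sum_{n\geq1}(k^*k)^n\ ,\qquad\Vert M\Vert_2\leq\frac{\kappa}{1-\kappa}<1\ .
\]
The Dyson series for (\ref{X}) reads $X_t-X_s=\sum_{n\geq1}B_nX_s$, where $B_n$ is the integral of $L_{\tau_1}\cdots L_{\tau_n}$ over $t\geq\tau_1\geq\cdots\geq\tau_n\geq s$. Enlarging the domain of integration to $[s,t]^n$ shows that $B_n^\sharp\preceq M^n$. As $\Vert X_s\Vert_\op\leq1$,
\[
\sup_{t\geq s}\Vert X_t-X_s\Vert_2\leq\sum_{n\geq1}\Vert M\Vert_2^n\leq\frac{\kappa}{1-2\kappa}\ ,
\]
which tends to zero as $s\to\infty$. Also $\Vert Y_t\Vert_2\leq\Vert K_t\Vert_2\to0$. Thus $\cU_t^*P_0$ is Cauchy for the Hilbert-Schmidt distance, and so is $\cU_t^*P_0^\perp=\fA\cU_t^*P_0\fA$. Hence $\Vert\cU_t-\cU_\infty\Vert_2\to0$ for a Bogoliubov transformation $\cU_\infty$ with $\cU_\infty^*P_0\cU_\infty=P$.

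\step{3} By (F1), (F2) and Step 1, $\cU_\infty$ has an implementer $\rU_\infty$ with $\rU_\infty^*\Psi=\Psi_\infty$. The identity
\[
\rU_t^*\Phi(\psi_1)\cdots\Phi(\psi_n)\Psi=\Phi(\cU_t^*\psi_1)\cdots\Phi(\cU_t^*\psi_n)\Psi_t\ ,\qquad t\in[0,\infty]\ ,
\]
shows that $\rU_t^*\to\rU_\infty^*$ strongly. All these operators being unitary, $\rU_t\to\rU_\infty$ strongly as well.

Since $\Vert D_t\Vert_2^2$ is integrable, $\Upsilon_t-\Upsilon_\infty\to0$ in trace norm, and $\Vert D_t\Vert_2\to0$ along some sequence of times tending to infinity. Passing to the limit in $(h_t-i)^{-1}=\cU_t(h_0-i)^{-1}\cU_t^*$ along this sequence gives $\cU_\infty h_0\cU_\infty^*=\Upsilon_\infty\oplus(-\Upsilon_\infty^\top)$. So $\rU_\infty\rH_0\rU_\infty^*$ equals $d\Gamma(\Upsilon_\infty)$ plus a constant, which is $E_\infty$ because $\rH_0\Psi_\infty=E_\infty\Psi_\infty$. Finally, $\langle\Psi_\infty,\Psi\rangle=\e^{-16\cI}$ by Proposition \ref{prop:imag}.
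\end{proof}

\subsubsection{Spectral Subspaces in the Gapless Case}

Here $\Upsilon_0\geq0$. Since $JV_0$ is skew-adjoint, $\re\langle\psi,Jh_0\psi\rangle=\langle\psi,A_0\psi\rangle$ on $\cD(h_0)$. It follows that
\begin{equation}
\ker h_0=\ker A_0\cap\ker V_0\ , \label{ker}
\end{equation}
and this space is invariant under $J$. With $\sgn0\doteq0$, define
\[
S\doteq\sgn(h_0)+J\chi_{\{0\}}(h_0)\ ,\qquad P_+\doteq(\one+S)/2\ .
\]
Then $P_+$ is a basis projection commuting with $h_0$. The operator norm bound in the next statement is known \cite{KMM}. The point is the Hilbert-Schmidt bound.

\begin{proposition}[Rotation of the positive subspace]\label{prop:angle}\mbox{}\newline
One has $\re(JS)\geq0$, and hence $\Vert P_+-P_0\Vert_\op\leq1/\sqrt2$. Moreover, $\Vert P_+-P_0\Vert_2^2\leq2\nu$, with equality in the commuting case.
\end{proposition}

\begin{proof}
Put $Z\doteq JS$. This operator is unitary and $Z-\one=2J(P_+-P_0)$.

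\step{1} Assume that $\Upsilon_0$ is bounded and boundedly invertible, so that (\ref{nu}) also defines $G_0$. Write
\[
T\doteq Jh_0=A_0+iW\ ,\qquad W\doteq-iJV_0=W^*\ .
\]
As $\re T=A_0$ is positive and invertible, $h_0$ is invertible and $T=Z|h_0|$. The operator $S-J=\sgn(h_0)-\sgn(JA_0)$ is compact, because $V_0$ is compact and $\sgn$ is continuous on the two spectra. So $Z$ has an orthonormal eigenbasis. If $Z\psi=z\psi$ with $\psi\neq0$, then $\langle\psi,T\psi\rangle=z\langle\psi,|h_0|\psi\rangle$, whence $\re z>0$. Since $JZJ=Z^*$, the eigenvalues of $Z$ other than $1$ are $\e^{\pm i\theta_j}$ with $\pi/2>\theta_1\geq\theta_2\geq\cdots>0$.

Let $\cE$ be spanned by orthonormal eigenvectors for $\e^{i\theta_1},\dots,\e^{i\theta_k}$, and indicate compressions to $\cE$ by a subscript. As $\cE$ reduces $Z$, we have $T_\cE=Z_\cE|h_0|_\cE$. For a positive definite matrix $C$ on $\cE$, $T_\cE C^{-1}$ is similar to $C^{-1/2}T_\cE C^{-1/2}$, so its eigenvalues lie in the open right half-plane. The sum of their principal arguments is continuous in $C$ and equals $\arg\det T_\cE$ modulo $2\pi$. It is therefore independent of $C$. Comparing $C=|h_0|_\cE$ with $C=(A_0)_\cE$, we find
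\[
\sum_{j=1}^k\theta_j=\sum_{j=1}^k\arctan w_j\ ,
\]
where $w_1\geq\cdots\geq w_k$ are the eigenvalues of $(A_0)_\cE^{-1/2}W_\cE(A_0)_\cE^{-1/2}$. The positive eigenvalues of $A_0^{-1/2}WA_0^{-1/2}$ are the non-zero $s_j(G_0)$. The min-max principle for the quotient $\langle\psi,W\psi\rangle/\langle\psi,A_0\psi\rangle$ thus gives $w_j\leq s_j(G_0)$, and so
\[
\sum_{j=1}^k\theta_j\leq\sum_{j=1}^k\arctan s_j(G_0)\qquad\text{for all }k\ .
\]
Such a weak majorization is preserved by increasing convex functions \cite[Section II.3]{Bhatia}, and $1-\cos$ is increasing and convex on $[0,\pi/2]$. Therefore,
\begin{equation}
\Vert P_+-P_0\Vert_2^2=\frac14\Vert Z-\one\Vert_2^2=\sum_j(1-\cos\theta_j)\leq\sum_j\Big(1-\big(1+s_j(G_0)^2\big)^{-1/2}\Big)\ . \label{angle}
\end{equation}

\step{2} In general, put $\chi_n\doteq\chi_{[0,n]}(\Upsilon_0)$, and let $h^{(n)}$ be the operator (\ref{h0}) built from $\Upsilon_0\chi_n+1/n$ and $\chi_nD_0\chi_n^\top$. For these data, the role of $G_0$ is played by $\chi_nG_{1/n}\chi_n^\top$. By Step 1, $S_n\doteq\sgn(h^{(n)})$ satisfies
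\[
\re(JS_n)\geq0\ ,\qquad\Vert S_n-J\Vert_2^2\leq8\nu\ .
\]
We have $h^{(n)}\psi\to h_0\psi$ for $\psi\in\cD(h_0)$, so $h^{(n)}\to h_0$ in the strong resolvent sense. Hence $S_ng(h_0)\to Sg(h_0)$ strongly for every $g\in C_c(\R\setminus\{0\})$, and thus $S_n\to S$ strongly on $(\ker h_0)^\perp$. On $\ker h_0$ we have $h^{(n)}=J/n$ by (\ref{ker}), so $S_n=J=S$ there. Both inequalities pass to the strong limit, the second one by Fatou's lemma.

\step{3} In the commuting case, $\Upsilon_0$ commutes with the compact operator $D_0D_0^*$. The closure of $\Ran D_0$ then has an orthonormal basis $\{e_j\}$ with $\Upsilon_0e_j=\epsilon_je_j$ and $D_0D_0^*e_j=d_j^2e_j$, $d_j>0$. On the plane with basis $(e_j,0)$, $(0,D_0^*e_j/d_j)$, the operator $h_0$ acts as
\[
\begin{pmatrix}\epsilon_j&2d_j\\2d_j&-\epsilon_j\end{pmatrix}.
\]
The orthogonal complement of these planes is $\ker V_0$, where $S=J$. Hence
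\begin{equation}
\Vert P_+-P_0\Vert_2^2=\sum_j\Big(1-\frac{\epsilon_j}{\sqrt{\epsilon_j^2+4d_j^2}}\Big)\ . \label{BCS}
\end{equation}
The non-zero singular values of $G_\mu$ are the numbers $2d_j/(\epsilon_j+\mu)$, so this sum equals $2\nu$ by monotone convergence.
\end{proof}

\begin{proposition}[Convergence on the one-particle space]\label{prop:onep}\mbox{}\newline
Theorem \ref{thm:gapless} (i) holds, and $\cU_\infty^*P_0\cU_\infty=P_+$.
\end{proposition}

\begin{proof}
Since $\Upsilon_t\geq\Upsilon_0\geq0$, Equation (\ref{ker}) and Proposition \ref{prop:angle} apply to each $h_t$.

\step{1} If $\psi\in\ker h_0$, then $\cU_t\psi\in\ker h_t\subseteq\ker V_t$, so $\dot\cU_t\psi=0$. Thus $\cU_t$ is the identity on $\ker h_0$, and the positive basis projection associated with $h_t$ is $\cU_tP_+\cU_t^*$. Consequently $\Vert P_t-P_+\Vert_\op\leq1/\sqrt2$, and Lemma \ref{lem:lin} applies with $P=P_+$ and $t_0=0$. As $h_-\leq0\leq h_+$, it gives
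\[
K_t=\e^{2th_-}K_0\e^{-2th_+}\ ,\qquad\Vert K_t\Vert_\op\leq1\ ,\qquad\Vert\dot K_t\Vert_\op\leq4\sup_{x\geq0}x\e^{-2tx}\leq\frac1t\ .
\]
By (\ref{X}) and $Y_t=K_tX_t$, we get $\Vert\dot X_t\Vert_\op\leq1/(2t)$ and $\Vert\dot Y_t\Vert_\op\leq3/(2t)$. Hence $4\Vert D_t\Vert_\op=\Vert\dot\cU_t^*P_0\Vert_\op\leq2/t$. So $\Upsilon_\infty$ exists and $\Vert h_t-h_\infty\Vert_\op\to0$, where $h_\infty\doteq\Upsilon_\infty\oplus(-\Upsilon_\infty^\top)$.

\step{2} For $\delta>0$, put $\Pi_\delta\doteq\chi_{[\delta,\infty)}(|h_0|)$. Both $\Pi_\delta K_t$ and $\Pi_\delta K_t^*$ have norm at most $\e^{-2\delta t}$. Writing (\ref{X}) as $\dot X_t=-K_t^*(\one+K_tK_t^*)^{-1}\dot K_tX_t$, we obtain
\[
\Vert\Pi_\delta\dot X_t\Vert_\op\leq\e^{-2\delta t}/t\ ,\qquad\Vert\Pi_\delta Y_t\Vert_\op\leq\e^{-2\delta t}\ .
\]
So $\Pi_\delta\cU_t^*P_0$ converges in norm. Conjugating by $\fA$ and taking adjoints, we see that $\cU_t\Pi_\delta$ converges in norm. As $\cU_t=\one$ on $\ker h_0$, $\cU_t$ converges strongly to an isometry $\cU_\infty$ commuting with $\fA$.

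\step{3} For $g\in C_c(\R\setminus\{0\})$, Steps 1 and 2 allow us to pass to the limit in $g(h_t)=\cU_tg(h_0)\cU_t^*$, which gives $g(h_\infty)=\cU_\infty g(h_0)\cU_\infty^*$. Hence $\Ran\cU_\infty\supseteq(\ker h_\infty)^\perp$. If $\Upsilon_\infty f=0$, then
\[
0=\langle f,\Upsilon_0f\rangle+16\int_0^\infty\Vert D_t^*f\Vert^2\dd t\ ,
\]
so $\Upsilon_0f=0$ and $D_0^*f=0$. Thus $\ker h_\infty\subseteq\ker h_0\subseteq\Ran\cU_\infty$, and $\cU_\infty$ is unitary. Letting $t\to\infty$ in $\cU_t(h_0-i)^{-1}=(h_t-i)^{-1}\cU_t$ gives $\cU_\infty h_0\cU_\infty^*=h_\infty$. Finally, $\Upsilon_\infty\geq0$ and $\cU_\infty=\one$ on $\ker h_0$, so $\cU_\infty S\cU_\infty^*=J$.
\end{proof}

\begin{proposition}[Diagonalization and ground states]\label{prop:ground}\mbox{}\newline
Theorem \ref{thm:gapless} (ii) holds.
\end{proposition}

\begin{proof}
Let $\rH_0$ be $\rN$--diagonalizable. By Theorem \ref{thm:char} (v), some admissible basis projection $P$ commutes with $h_0$. Put $S'\doteq2P-\one$. The space $(\ker h_0)^\perp$ reduces $J$, $S$ and $S'$. On this space $S$ and $S'$ commute, and the self-adjoint involution
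\[
S'S=\re(JS)+\re\big((S'-J)S\big)
\]
is a compact perturbation of a non-negative operator. Its eigenspace for $-1$ has finite dimension, so $S-S'$ has finite rank there. Since $S=J$ on $\ker h_0$, we conclude that $S-J\in\HS$. By Proposition \ref{prop:onep}, $\cU_\infty$ is implementable.

Next, let $\rU$ implement $\cU_\infty$. Then $\rU\rH_0\rU^*=d\Gamma(\Upsilon_\infty)+E\one$ for some $E\in\R$, and $\rU^*\Psi$ is a ground state because $\Upsilon_\infty\geq0$. As $\Vert\bv(\cU_\infty)\Vert_\op=\Vert P_+-P_0\Vert_\op<1$, Equation (\ref{overlap}) shows that this state is not orthogonal to $\Psi$. So $\rho$ has an atom at $E=\inf\sigma(\rH_0)$, and Theorem \ref{thm:flow} gives $\cI<\infty$ and (\ref{diagform}).

Conversely, the existence of a ground state and the condition $\cI<\infty$ each imply $\rN$--diagonalizability, by Theorems \ref{thm:char} and \ref{thm:flow}.
\end{proof}

\subsection{Appendix}\label{sec:ex}

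\subsubsection{Examples of BCS Type}\label{sec:ex1}

On $\fh=\bigoplus_{n\geq1}\mathbb{C}^2$, take
\begin{equation}
\Upsilon_0=\bigoplus_n\epsilon_n\one\ ,\qquad D_0=\bigoplus_nd_n\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad d_n>0\ . \label{blocks}
\end{equation}
The flow decouples into $\dot\epsilon_n=16d_n^2$ and $\dot d_n=-4\epsilon_nd_n$, and it conserves $\epsilon_n^2+4d_n^2$. If all $\epsilon_n>0$, then Theorem \ref{thm:gapless} and (\ref{BCS}) show that $\rH_0$ is $\rN$--diagonalizable iff $\sum_nd_n^2/\epsilon_n^2<\infty$.
\begin{itemize}
\item[(a)] For $\epsilon_n=d_n=2^{-n}$, the operator $\Upsilon_0^{-1/2}D_0$ is Hilbert-Schmidt, but $\rH_0$ has no eigenvalue. So one cannot simply put $\mu=\varepsilon=0$ in Theorem \ref{thm:BM}.
\item[(b)] For $\epsilon_n=2^{-n}$ and $d_n=2^{-n}/n$, we have $\cI<\infty$. The conservation law gives $\epsilon_n(t)\leq3\cdot2^{-n}$, so $d_n(t)\geq\e^{-12}2^{-n}/n$ for $2^{n-1}\leq t\leq2^n$. Hence $\int_0^\infty\Vert D_t\Vert_2\dd t=\infty$, and $\cU_t$ converges along a path of infinite length.
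\item[(c)] For $\epsilon_n=-1$ and $d_n=2^{-n}$, $\rH_0$ is $\rN$--diagonalizable by Theorem \ref{thm:dich}. However, $\epsilon_n(t)\to(1+4d_n^2)^{1/2}$ for each $n$, so $E_\infty=-\infty$. Thus the hypothesis $\Upsilon_0\geq0$ cannot be dropped from Theorem \ref{thm:gapless} (ii).
\end{itemize}

\subsubsection{Absence of a Linear Criterion}

Fix a real $2\times2$ matrix $M$. For $a>1$, put
\[
A_a\doteq\operatorname{diag}(1,a)\ ,\qquad A_a'\doteq\operatorname{diag}(1,a^2)\ ,\qquad B_a\doteq A_a^{1/2}M(A_a')^{1/2}\ .
\]
On $\fh=\bigoplus_{n\geq1}(\mathbb{C}^2\oplus\mathbb{C}^2)$, define the trace-class operators
\begin{equation}
\Upsilon_0\doteq\bigoplus_n8^{-n}\begin{pmatrix}A_{2^n}&0\\0&A'_{2^n}\end{pmatrix},\qquad
D_0\doteq\bigoplus_n\frac{8^{-n}}{2}\begin{pmatrix}0&B_{2^n}\\-B_{2^n}^\top&0\end{pmatrix}. \label{ex}
\end{equation}

\begin{proposition}[A cubic obstruction]\label{prop:ex}\mbox{}\newline
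For the data (\ref{ex}), $\rH_0$ is $\rN$--diagonalizable iff $M_{1,1}+M_{2,2}\det M=0$. In particular, for $M=\lambda\left(\begin{smallmatrix}1/2&1\\1&1\end{smallmatrix}\right)$ with $\lambda\in\R$, this happens iff $\lambda\in\{-1,0,1\}$.
\end{proposition}

\begin{proof}
The operator $h_0$ is the direct sum of the matrices $8^{-n}k_{2^n}$ and of their mirror images under $k\mapsto-\fA k\fA$, where, in a basis $e_1,\dots,e_4$,
\[
k_a\doteq\Theta\begin{pmatrix}\one&M\\M^\top&-\one\end{pmatrix}\Theta\ ,\qquad\Theta\doteq\operatorname{diag}(1,a^{1/2},1,a)\ .
\]
Let $\delta(a)$ be the Hilbert-Schmidt distance between $\chi_{(-\infty,0)}(k_a)$ and the projection on the span of $e_3,e_4$. By Theorem \ref{thm:gapless} (ii) and Proposition \ref{prop:onep}, $\rH_0$ is $\rN$--diagonalizable iff $\sum_n\delta(2^n)^2<\infty$.

By Sylvester's law of inertia, $k_a$ has exactly two negative eigenvalues. As $a\to\infty$, we have $a^{-2}k_a=-|e_4\rangle\langle e_4|+O(a^{-1/2})$. So one of them is of order $a^2$, with eigenvector $e_4+O(a^{-1/2})$. Next,
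\[
k_a^{-1}=\Theta^{-1}\begin{pmatrix}(\one+MM^\top)^{-1}&M(\one+M^\top M)^{-1}\\(\one+M^\top M)^{-1}M^\top&-(\one+M^\top M)^{-1}\end{pmatrix}\Theta^{-1}\ .
\]
Up to $O(a^{-1/2})$, this matrix vanishes on $e_2,e_4$ and acts on the span of $e_1,e_3$ as
\[
\begin{pmatrix}\alpha&\beta\\\beta&-\gamma\end{pmatrix},\qquad\alpha,\gamma>0\ ,\qquad\beta=\frac{M_{1,1}+M_{2,2}\det M}{\det(\one+M^\top M)}\ .
\]
This $2\times2$ matrix has a simple negative eigenvalue. So the other negative eigenvalue of $k_a$ is of order one, and its eigenvector converges at rate $O(a^{-1/2})$ to a vector in the span of $e_1,e_3$. That vector is parallel to $e_3$ iff $\beta=0$. Thus $\delta(a)=O(a^{-1/2})$ if $\beta=0$, and $\delta(a)$ has a strictly positive limit otherwise. For the particular matrix $M$ of the statement, the numerator of $\beta$ is $\lambda(1-\lambda^2)/2$.
\end{proof}

For this $\Upsilon_0$, the pairing operators giving $\rN$--diagonalizable Hamiltonians do not even form a star-shaped set around $0$. They cannot be described by the finiteness or the smallness of a norm. The case $\lambda=1$ also shows that $\nu<\infty$ is not necessary outside the commuting case.

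First-order perturbation theory would suggest the condition that $\Upsilon_0X+X\Upsilon_0^\top=D_0$ has a solution $X\in\HS$. For (\ref{ex}), the $n$-th block of $X$ has two entries $\pm M_{1,1}/4$, and all its other entries are $O(2^{-n/2})$. This condition thus reads $M_{1,1}=0$, and it is neither necessary nor sufficient.

\section{Bach, Lieb and Solovej's Hamiltonians and Berezin's Form}\label{sec:BLS}

Bru and Metraud \cite[Theorem 3.9]{BM} proved that the domain of a quadratic Hamiltonian contains the vacuum iff its pairing operator is Hilbert-Schmidt. They assume that $h$ is a block operator matrix with self-adjoint diagonal entries, and they impose an invariance and a continuity condition involving $\e^{it\Upsilon_0}$. Just before that theorem, they conjecture that the vacuum lies outside the domain whenever the pairing operator is not Hilbert-Schmidt. We prove this, and we obtain the block structure as part of the conclusion.

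\begin{theorem}[Shale-Stinespring condition for generators]\label{thm:BLS}\mbox{}\newline
A quadratic Hamiltonian $\rH$ satisfies $\Psi\in\cD(\rH)$ iff $\rH=\rH_0$ for some $\Upsilon_0=\Upsilon_0^*$, $D_0=-D_0^\top\in\HS$ and $E_0\in\R$.
\end{theorem}

\begin{proof}
Clearly $\Psi\in\cD(\rH_0)$. Conversely, assume that $\Psi\in\cD(\rH)$.

\step{1} As in \cite{BM}, we start from the vacuum persistence probability. By (\ref{overlap}),
\[
\e^{-\Vert\bv(\e^{ith})\Vert_2^2/2}\geq|\langle\Psi,\e^{it\rH}\Psi\rangle|^2\geq1-\Vert(\e^{it\rH}-\one)\Psi\Vert^2\geq1-t^2\Vert\rH\Psi\Vert^2\ .
\]
In view of (\ref{vP}), $t^{-1}[\e^{ith},P_0]$ stays bounded in $\HS$ as $t\to0$. Along some sequence $t_n\to0$, it converges weakly to an operator $iC\in\HS$.

\step{2} For $\psi\in\cD(h)$, the vectors
\[
t^{-1}(\e^{ith}-\one)P_0\psi=P_0\,t^{-1}(\e^{ith}-\one)\psi+t^{-1}[\e^{ith},P_0]\psi
\]
stay bounded as $t\to0$. By the spectral theorem and Fatou's lemma, $P_0\psi\in\cD(h)$. Taking the limit along $t_n$ gives $[h,P_0]=C$ on $\cD(h)$. The Hilbert-Schmidt operator $V\doteq[C,P_0]$ therefore equals $P_0hP_0^\perp+P_0^\perp hP_0$ on $\cD(h)$. In particular, $V$ is self-adjoint and off-diagonal, and $\fA V\fA=-V$. So $V$ has the form of $V_0$ in (\ref{h0}), with $D_0=-D_0^\top\in\HS$.

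\step{3} The operator $h-V$ is self-adjoint on $\cD(h)$, is reduced by $P_0$, and changes sign under conjugation by $\fA$. Hence $h-V=\Upsilon_0\oplus(-\Upsilon_0^\top)$ for some $\Upsilon_0=\Upsilon_0^*$. Thus $h=h_0$, and $\rH=\rH_0$ for a suitable constant $E_0$.
\end{proof}

\begin{remark}\mbox{}\newline
The condition $\Psi\in\cD(\rH)$ is not automatic. Define $h$ by (\ref{h0}) and (\ref{blocks}) with $\epsilon_n=n$ and $d_n=1$, so that its off-diagonal part is bounded but not Hilbert-Schmidt. The computation (\ref{BCS}) shows that $\chi_{(0,\infty)}(h)$ is admissible. Hence $h$ is the one-particle operator of a quadratic Hamiltonian $\rU^*d\Gamma(\Lambda)\rU$, whose domain does not contain the vacuum by Theorem \ref{thm:BLS}. Theorem \ref{thm:char} covers such Hamiltonians as well.
\end{remark}

\end{document}
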